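\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale=0.8]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\uon}{u^{\mathrm{on}}}
\newcommand{\uin}{u^{\mathrm{in}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Uniqueness and stability of unimodal standing waves\\ in focusing DNLS equations\\
\emph{Classification via complex profiles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
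\maketitle

\begin{abstract}
We classify the positive unimodal standing waves of the one-dimensional focusing discrete nonlinear Schr\"odinger equation with an arbitrary power nonlinearity. For every frequency above the linear spectrum there are exactly two such waves up to shifts, one on-site and one inter-site, and both are nondegenerate. The inter-site wave is always linearly unstable, whereas every ground state is an on-site wave and is orbitally stable. For the cubic equation we also show that the power increases with the frequency, so the ground state is unique and all on-site waves are stable. This proves a conjecture of Herrmann for power nonlinearities. We finally show by an example that the conjecture fails for general convex potentials.
\end{abstract}

\noindent Keywords: \emph{discrete nonlinear Schr\"odinger equation (DNLS), homoclinic standing waves, ground states, uniqueness, nondegeneracy, orbital stability}

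\medskip\noindent MSC (2020): 37K60, 37C29, 35Q55, 39A12

\section{Introduction}

Bright solitons are the basic coherent structures of the focusing discrete nonlinear Schr\"odinger equation (DNLS), see \cite{Kev09} for the physical background. Numerical simulations show two single-humped solitons, a stable one centered on a lattice site and an unstable one centered between two sites. The purpose of this paper is to justify this picture without any smallness assumption.

We write the one-dimensional DNLS as
\begin{equation}\label{DNLS}
\iu\dot A_j+\alpha(A_{j+1}+A_{j-1})+\Psi'(|A_j|^2)A_j=0,\qquad j\in\Z,\quad\alpha>0.
\end{equation}
Except in \S\ref{sec:Example}, the potential is a power,
\[
\Psi(x)=\frac{x^{1+\eta}}{1+\eta},\qquad \eta>0,\qquad q:=2\eta,\qquad p:=q+1,
\]
and rescaling time and amplitude we achieve $\alpha=1$. A standing wave $A_j(t)=e^{\iu\si t}u_j$ with positive profile $u\in\ell^2(\Z)$ solves
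\begin{equation}\label{SW}
u_{j+1}+u_{j-1}=(\si-u_j^q)\,u_j .
\end{equation}
This requires $\si>2$, as $u$ would be concave otherwise. We call $u$ \emph{unimodal} if it is nondecreasing up to some index and nonincreasing afterwards. The linearization of \eqref{SW} is the self-adjoint operator
\[
(L\phi)_j=(\si-pu_j^q)\phi_j-\phi_{j+1}-\phi_{j-1}
\]
on $\ell^2(\Z)$, whose essential spectrum is $[\si-2,\si+2]$. The wave is \emph{nondegenerate} if $L$ is invertible, and its \emph{Morse index} is the number of negative eigenvalues of $L$.

The existence of on-site and inter-site waves is well understood. It follows from reversibility arguments \cite{QX07} and from constrained optimization \cite{Her11}, and the latter method has recently been extended to finite-range couplings \cite{Rot26}. Uniqueness and nondegeneracy, however, seem to be known only in special parameter regimes. For large $\si$ one can continue from the anti-continuum limit \cite{MA94,PKF05}. For $\si$ close to $2$, the cubic waves bifurcate from the soliton of the Schr\"odinger PDE and their energies differ by an exponentially small amount \cite{JW16}. The eigenvalue that decides their stability is exponentially small as well and has been computed by formal asymptotics \cite{LKC25}.

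In the language of dynamical systems, nondegeneracy is the transversality of a homoclinic orbit of the map $(x,y)\mapsto(y,\si y-y^p-x)$. For $p=2$ this is the area-preserving H\'enon map, where transversality has been proved in restricted parameter ranges \cite{Fon90,GS01}. For generalized standard maps close to the identity, \cite{BGM26} obtains exactly two primary homoclinic orbits, both transversal, provided that a certain constant does not vanish.

\subsection{Variational setting}

The flow of \eqref{DNLS} is globally defined on complex $\ell^2(\Z)$ and conserves
\[
\calP(A)=\sum_j\Psi(|A_j|^2)+2\Re\sum_jA_j\overline{A_{j+1}},\qquad \calN(A)=\sum_j|A_j|^2 .
\]
A \emph{ground state} with power $\varrho>0$ is a solution to the problem
\begin{equation}\label{OP}
M(\varrho)=\sup\{\calP(A):\ \calN(A)=\varrho\}.
\end{equation}
Wide plateau profiles show that $M(\varrho)\ge2\varrho$. We use the following result of Weinstein \cite{Wei99}: \emph{the supremum in \eqref{OP} is attained if $M(\varrho)>2\varrho$, and for $\eta<2$ this inequality holds for all $\varrho>0$.}

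Herrmann \cite{Her11} considers potentials $\Psi\in C^1$ with $\Psi(0)=\Psi'(0)=0$ and $x\Psi'(x)\ge\Psi(x)>0$ for $x>0$, and studies the restricted problem
\begin{equation}\label{OPC}
\sup\{\calP(u):\ \calN(u)=\varrho,\ u\in\calC\}.
\end{equation}
Here $\calC$ is the cone of nonnegative unimodal profiles that are even about $0$ (\emph{on-site} setting) or about $\frac12$ (\emph{inter-site} setting). His main theorem provides, in either setting and for all $\varrho$ above a threshold, a maximizer which is a standing wave. He leaves the stability of these waves open and conjectures that \eqref{OP} and \eqref{OPC} have the same solutions.

The closest later work is by Stefanov, Ross, and Kevrekidis \cite{SRK23}. For power nonlinearities they give a symmetry result for optimizers that allows for both centerings, and they derive stability criteria under nondegeneracy assumptions. That the optimizers are on-site is reported there as a numerical observation.

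\subsection{Sketch of the proof and main results}

Since the relevant eigenvalue can be exponentially small, we do not estimate it but count solutions instead. We enlarge the set of unimodal waves by certain complex solutions to \eqref{SW}, whose phase is monotone and confined to $(-\pi/q,\pi/q)$. The enlarged set is locally the zero set of a holomorphic function, and a flux identity shows that it is compact modulo shifts. The number of its elements modulo shifts, counted with multiplicity, therefore does not depend on $\si$. In the anti-continuum limit this number is two. The on-site and the inter-site wave already account for it, so there is no room for further or degenerate waves.

\begin{theorem}\label{Thm:Class}
Let $\eta>0$ and $\si>2$. Up to shifts, \eqref{SW} has exactly two positive unimodal solutions in $\ell^2(\Z)$. One of them, $\uon_\si$, is even about $0$ and the other one, $\uin_\si$, is even about $\frac12$. Both are nondegenerate, strictly log-concave, and exponentially decaying, and both depend analytically on $\si$. Their Morse indices are $1$ and $2$, respectively.
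\end{theorem}

We call a profile $u$ \emph{orbitally stable} if every solution to \eqref{DNLS} that starts sufficiently close to $u$ in $\ell^2$ stays for all times within a prescribed distance of the circle $\{e^{\iu\varphi}u\}$.

\begin{theorem}\label{Thm:Stab}
Let $\eta>0$.
\begin{enumerate}
\item Up to shifts and phase factors, every ground state equals $\uon_\si$ for some $\si>2$, and every ground state is orbitally stable. In the on-site setting, \eqref{OP} and \eqref{OPC} have the same value and, up to these symmetries, the same maximizers.
\item For every $\si>2$, the linearization of \eqref{DNLS} at $\uin_\si$ has a positive real eigenvalue.
\item For the cubic equation $\eta=1$, the function $N(\si)=\calN(\uon_\si)$ maps $(2,\infty)$ bijectively onto $(0,\infty)$ and satisfies $N'>\frac19$. For each $\varrho>0$ there is exactly one ground state up to symmetries, and $\uon_\si$ is orbitally stable for every $\si>2$.
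\end{enumerate}
\end{theorem}

Let us comment on these results.
\begin{enumerate}
\item Theorem~\ref{Thm:Class} assumes no symmetry and hence excludes asymmetric unimodal waves. It identifies all waves constructed in \cite{Her11} for power nonlinearities.
\item By Lemma~\ref{Lem:Real} below, positive solutions with Morse index one are unimodal, so $\uon_\si$ is the only such solution up to shifts. In one dimension, the optimizers of both variational problems in \cite{SRK23} are therefore on-site and nondegenerate.
\item The case $\eta=\frac12$ shows that the two positive unimodal homoclinic orbits of the area-preserving H\'enon map are transversal for all $\si>2$.
\item We do not determine the sign of $N'$ for $\eta\ne1$. The third part of Theorem~\ref{Thm:Stab} cannot hold for all $\eta$, and the numerical results in \cite{SRK23} indicate that $N$ is not monotone for $\eta$ above roughly $1.34$.
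\item Some restriction on $\Psi$ is necessary. Proposition~\ref{Prop:Example} provides a smooth and strictly convex potential for which the value of \eqref{OPC} is strictly smaller than that of \eqref{OP} in both settings.
\end{enumerate}
Several of our tools are classical. Complex invariant manifolds have been used to study separatrices since \cite{Ush80}, the stability argument is a local version of the one in \cite{CL82}, and the instability argument is a simple case of the criterion in \cite{Gri88}.

In \S\ref{sec:Setting} we collect properties of real and complex waves. Theorem~\ref{Thm:Class} is proved in \S\ref{sec:Class} and Theorem~\ref{Thm:Stab} in \S\ref{sec:Stab}. The counterexample follows in \S\ref{sec:Example}.

\section{Setting and properties of real and complex waves}\label{sec:Setting}

\subsection{Notations}

We write $\si=2\cosh h$ with $h>0$. Given a complex sequence $v=(v_j)_{j\in\Z}$ we set
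\[
u_j=e^{v_j},\qquad W_j=e^{qv_j},\qquad \theta_j=\Im v_j,\qquad R_j=u_{j+1}/u_j,
\]
and we call $v$ (or $u$) a \emph{wave} if $u\in\ell^2$ and
\begin{equation}\label{E}
u_{j+1}+u_{j-1}=(\si-W_j)u_j,\qquad\text{that is,}\qquad R_j+1/R_{j-1}=\si-W_j .
\end{equation}
A wave is \emph{real} if $\theta\equiv0$, so real waves are the positive solutions to \eqref{SW}. It is \emph{twisted} if
\[
q|\theta_j|<\pi\quad\text{and}\quad 0<\theta_j-\theta_{j+1}<\pi\qquad\text{for all }j.
\]
Twisted waves remain twisted under shifts and under $v_j\mapsto\overline{v_{-j}}$. A wave is \emph{admissible} if it is real and unimodal, twisted, or the complex conjugate of a twisted wave. The set of admissible waves with frequency $\si$ is denoted by $\calX_\si$. Convergence of waves means pointwise convergence of $v$ together with convergence of $u$ in $\ell^2$.

Evaluating \eqref{E} at a maximum point of $|u|$ we find $|\si-W_j|\le2$ there. Every wave thus satisfies
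\begin{equation}\label{Sup}
\si-2\le\max_j|W_j|\le\si+2 .
\end{equation}

\subsection{Tails}

The next two lemmas concern right tails, and their mirror images hold for left tails.

\begin{lemma}\label{Lem:Lin}
Let $(x_j)_{j\ge n}$ be bounded and nontrivial with $x_{j+1}+x_{j-1}=a_jx_j$ and $|a_j|\ge a>2$ for $j>n$. Then $x_j\neq0$ and
\[
(|a_{j+1}|+1)^{-1}\le|x_{j+1}/x_j|\le(a-1)^{-1}\qquad\text{for all } j\ge n.
\]
If $x$ is real and all $a_j$ are positive, then $x_{j+1}/x_j>0$.
\end{lemma}

\begin{proof}
If $|x_{j+1}|\ge|x_j|$ for some $j$, then $x_{j+1}\ne0$ and $|x_{j+2}|\ge(a-1)|x_{j+1}|$, so $x$ is unbounded by induction. Hence $|x_j|$ is strictly decreasing, and all claims follow from $x_j/x_{j+1}=a_{j+1}-x_{j+2}/x_{j+1}$.
\end{proof}

\begin{lemma}\label{Lem:Tail}
For each $\si_0>2$ there exist $0<\delta<\si_0-2$, a complex neighborhood $U$ of $\si_0$, and a holomorphic map $g:\{|W|<2\delta\}\times U\to\ell^1(\mathbb N_0)$, which is real for real arguments and has the following properties.
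\begin{enumerate}
\item For $|W_0|\le\delta$, the recursion $v_{j+1}=v_j-h+g_j(W_0,\si)$, $j\ge0$, defines a solution to \eqref{E} at all sites $j\ge1$. It satisfies $|\theta_{j+1}-\theta_j|<\pi$, and $|R_j|$ is uniformly bounded by a constant less than $1$.
\item For real $\si\in U$, every solution to \eqref{E} at the sites $j\ge1$ with $|W_j|\le\delta$ and $|\theta_{j+1}-\theta_j|<\pi$ for all $j\ge0$ is of this form.
\item For real $\si\in U$, these solutions satisfy $q|\theta_j-\theta_0|\le\frac12|\sin q\theta_0|$. In particular, if $q\theta_0$ lies in $(0,\pi)$ or in $(-\pi,0)$, then all $q\theta_j$ lie in the same interval.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $g_j=v_{j+1}-v_j+h$, equation \eqref{E} at the site $j+1$ reads
\[
e^{-g_j}-1+e^{-2h}(e^{g_{j+1}}-1)+e^{-h}W_0\exp\Big(q\sum_{i=0}^j(g_i-h)\Big)=0 .
\]
The left hand side is a holomorphic function of $(g,W_0,\si)$ with values in $\ell^1$, and it vanishes for $g=0$, $W_0=0$. Its derivative with respect to $g$ at this point is $-I+e^{-2h}S$, where $S$ is the shift, and is therefore invertible. The implicit function theorem provides a locally unique small solution $g(W_0,\si)$ and the first assertion.

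For a solution as in the second assertion, Lemma~\ref{Lem:Lin} gives $|R_j|\le(\si-1-\delta)^{-1}<1$ and hence $\sum_j|W_j|=O(\delta)$. Iterating the identity
\[
R_j-e^{-h}=e^{-h}R_j\big(W_{j+1}+R_{j+1}-e^{-h}\big)
\]
we get $\sum_j|R_j-e^{-h}|=O(\delta)$. Since $g_j$ is the principal logarithm of $e^hR_j$, the sequence $g$ is small in $\ell^1$, and local uniqueness applies.

Finally, $g(\Re W_0,\si)$ is real, so $|\theta_j-\theta_0|\le C|\Im W_0|\le C\delta|\sin q\theta_0|$. Here $C$ does not grow when $\delta$ is decreased.
\end{proof}

\subsection{Real waves}

\begin{lemma}\label{Lem:Real}
Let $u$ be a real wave.
\begin{enumerate}
\item If $u$ is unimodal, then $K_j=u_j^2-u_{j-1}u_{j+1}$ is positive and unimodal, and $R_j$ is strictly decreasing.
\item If $u$ is not unimodal, there exist finite intervals $I_1,I_2\subset\Z$ and an index $m$ with $\max I_1<m<\min I_2$, as well as sequences $\phi^1,\phi^2$, such that $\phi^i>0$ and $L\phi^i<0$ on $I_i$ while $\phi^i=0$ elsewhere. In particular, the Morse index is at least two.
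\item Suppose that $u$ is unimodal with maximum point $j_0$, and that $\phi\ne0$ is a real element of $\ker L$. Then either $\phi$ or $-\phi$ is positive for all $j<j_0$ and negative for all $j>j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Equation \eqref{E} gives
\begin{equation}\label{K}
K_j-K_{j+1}=u_ju_{j+1}(W_j-W_{j+1}),\qquad R_{j-1}-R_j=\frac{K_j}{u_{j-1}u_j}.
\end{equation}
The claim follows by summing the first identity from $+\infty$ and from $-\infty$.

2. There are indices $i_1<m<i_2$ such that $a=u_m$ is the minimum of $u$ on $[i_1,i_2]$ and is smaller than both $u_{i_1}$ and $u_{i_2}$. By \eqref{SW} at the site $m$ we have $a^q\le\si-2$. Let $I_1$ and $I_2$ be the components of $\{u>a\}$ that contain $i_1$ and $i_2$, and put $\phi^i=u-a$ on $I_i$. For $j\in I_i$ we have $\phi^i_{j\pm1}\ge u_{j\pm1}-a$, and strict convexity of $x^p$ implies
\[
(L\phi^i)_j\le u_j^p-pu_j^q(u_j-a)-(\si-2)a\le u_j^p-pu_j^q(u_j-a)-a^p<0 .
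\]
Since $\langle L\phi^1,\phi^2\rangle=0$, the operator $L$ is negative definite on the span of $\phi^1$ and $\phi^2$.

3. By shifting and reflecting we can assume $j_0=0$ and $u_1\ge u_{-1}$. The function $G(x)=px-x^p$ increases on $[0,1]$, decreases on $[1,\infty)$, and has the maximum $G(1)=q$. From \eqref{SW} we obtain
\begin{equation}\label{Lu}
(Lu)_j=-qu_j^p,\qquad (Lu_{\cdot\pm1})_j=-u_j^p\,G(u_{j\pm1}/u_j).
\end{equation}
Hence $w_j=u_{j-1}-u_j$ satisfies $Lw\ge0$, with strict inequality for large $j$, and $w_j\ge0$ for $j\ge1$. By Lemma~\ref{Lem:Lin}, $\phi$ has a strict sign for large $j$, say the positive one. If there were a last index $k\ge1$ with $\phi_k\le0$, summation by parts would give
\[
0<\sum_{j>k}\phi_j(Lw)_j=\phi_kw_{k+1}-\phi_{k+1}w_k\le0 .
\]
Therefore $\phi$ has a strict sign on $j\ge1$, and for the same reason on $j\le-1$.

It remains to show that these two signs differ. Testing \eqref{Lu} with $\phi$ yields
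\begin{equation}\label{Orth}
\sum_{j\ne0}\phi_ju_j^p\big(G(R_0)-G(R_j)\big)=0 .
\end{equation}
For $j\ge1$ we have $R_j<R_0\le1$ and thus $G(R_j)<G(R_0)$. For $j\le-1$ we have $R_j\ge R_{-1}\ge1/R_0\geq1$ and thus $G(R_j)\le G(1/R_0)\le G(R_0)$. The last step uses $G(e^{-s})-G(e^s)=2(\sinh ps-p\sinh s)\ge0$ for $s\ge0$. Equal signs are therefore incompatible with \eqref{Orth}.
\end{proof}

\subsection{Twisted waves}

For complex solutions the role of $K$ is played by the flux
\[
J_j=\Im\big(u_j\overline{u_{j+1}}\big)=|u_j||u_{j+1}|\sin(\theta_j-\theta_{j+1}).
\]
Multiplying \eqref{E} by $\overline{u_j}$ gives $J_j-J_{j-1}=|u_j|^2\Im W_j$, and hence
\begin{equation}\label{J}
J_j=\sum_{i\le j}|u_i|^{q+2}\sin q\theta_i=-\sum_{i>j}|u_i|^{q+2}\sin q\theta_i .
\end{equation}
In particular, the phase of a twisted wave takes both signs. The following converse allows $u$ to have zeros a priori.

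\begin{lemma}\label{Lem:Flux}
Let $u_j=|u_j|e^{\iu\theta_j}$ and $W_j=|u_j|^qe^{\iu q\theta_j}$ solve the first equation in \eqref{E}. Suppose that $u\in\ell^2$, that $u_j\ne0$ for large $|j|$, and that $q|\theta_j|<\pi$ and $|\theta_j-\theta_{j+1}|\le\pi$ for all $j$. Then $u$ is a twisted wave if one of the following conditions holds.
\begin{enumerate}
\item There is an $m$ with $\theta_j\ge0$ for $j\le m$ and $\theta_j\le0$ for $j>m$, and $\theta_j\ne0$ for large $|j|$.
\item $\theta$ is nonincreasing and does not vanish identically.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the first condition, \eqref{J} gives $J_j>0$ for all $j$, where we use the first sum for $j\le m$ and the second one for $j>m$. This implies $u_j\ne0$ and $0<\theta_j-\theta_{j+1}<\pi$. The second condition implies the first one because $\sum_i|u_i|^{q+2}\sin q\theta_i=0$.
\end{proof}

\section{Classification of standing waves}\label{sec:Class}

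\subsection{Compactness}

The following result is the key step. It shows that admissible waves can neither split into several humps nor leave the admissible class.

\begin{lemma}\label{Lem:Compact}
Suppose that $\si_k\to\si_0>2$ and $v^k\in\calX_{\si_k}$. After suitable shifts, a subsequence of $(v^k)_k$ converges to an element of $\calX_{\si_0}$.
\end{lemma}

\begin{proof}
Passing to a subsequence and conjugating, we can assume that the waves are all real or all twisted. We often omit the index $k$ and denote by $c$ and $C$ positive constants that are independent of $k$. Take $\delta$ from Lemma~\ref{Lem:Tail}. By \eqref{Sup}, the profiles are uniformly bounded and, for large $k$, there are a first index $j_-$ and a last index $j_+$ with $|W_j|>\delta$. We shift each wave such that $j_-=0$. Lemma~\ref{Lem:Lin} gives
\begin{equation}\label{Ratios}
c\le|u_{j+1}/u_j|\le1-c\quad(j\ge j_+),\qquad c\le|u_{j-1}/u_j|\le1-c\quad(j\le j_-).
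\end{equation}

\emph{Step 1: Real waves.} By \eqref{K} and \eqref{Ratios} we have $K_{j_+}\ge u_{j_+}u_{j_++1}(W_{j_+}-W_{j_++1})\ge c$, and similarly $K_{j_-}\ge c$. Since $K$ is unimodal, we infer that $R_{j-1}-R_j\ge c$ for $j_-\le j\le j_+$. In view of $0<R_j<\si$ this gives $j_+\le C$. By \eqref{Ratios}, a subsequence converges in $\ell^2$ to a nonnegative, nontrivial, and unimodal solution to \eqref{SW}. Such a solution is positive, as $u_j=0$ would force $u_{j\pm1}=0$.

\emph{Step 2: The phase of twisted waves stays away from $\pm\pi/q$.} Suppose that $q\theta_i^k\to\pi$ along a subsequence for some fixed $i$. By monotonicity we can assume $i\le0$, and we also have $q\theta^k_{i-1}\to\pi$. Along a further subsequence, \eqref{Ratios} shows that $W_i^k$ tends to a negative number and that $1/R^k_{i-1}$ tends to a number in $[0,1]$. By \eqref{E}, the ratio $R^k_i$ then tends to a real number that is at least $\si_0-1>1$. Since $\theta_{i+1}-\theta_i$ is the principal argument of $R_i$, we get $q\theta^k_{i+1}\to\pi$, and the argument can be repeated at the site $i+1$. By induction,
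\[
\lim_k|u^k_{i+j}|\ge(\si_0-1)^j\lim_k|u_i^k|>0\qquad\text{for all }j\ge0,
\]
which contradicts \eqref{Sup}. Hence $\limsup_kq\theta_i^k<\pi$ for each $i$. By symmetry, $\liminf_kq\theta^k_{j_++i}>-\pi$ for each $i$.

\emph{Step 3: The width of twisted waves is bounded.} Let $m$ be the last index with $\theta_m\ge0$. For $j_-\le j<m$ we have $\theta_{j_-}>0$, and \eqref{J} combined with Step 2 gives
\[
c\,\theta_{j_-}\le|u_{j_-}|^{q+2}\sin q\theta_{j_-}\le J_j\le C(\theta_j-\theta_{j+1}).
\]
Summing over these $j$ we obtain $c\,(m-j_-)\theta_{j_-}\le C\theta_{j_-}$, so $m-j_-\le C$. In the same way, the second sum in \eqref{J} gives $c|\theta_{j_+}|\le C(\theta_j-\theta_{j+1})$ for $m<j<j_+$, and hence $j_+-m\le C$. Therefore $j_+\le C$, no matter how small the phases are.

\emph{Step 4: Passage to the limit.} Along a subsequence, $j_+$ is constant, $\theta^k\to\theta$ pointwise, and $u^k\to u$ in $\ell^2$. The limit solves the first equation in \eqref{E}. Moreover, $u_j\ne0$ for large $|j|$ by \eqref{Ratios}, and $q|\theta_j|<\pi$ by Step 2. If $\theta\not\equiv0$, the limit is twisted by Lemma~\ref{Lem:Flux}.

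If $\theta\equiv0$, the limit is a real wave as in Step 1, and we have to show that it is unimodal. Suppose that it is not, and take $I_i$ and $\phi^i$ from Lemma~\ref{Lem:Real}. On any fixed finite set of sites and for large $k$, the sequence $y=\Im u^k$ has the same signs as $\theta^k$ and solves $L^ky=0$. Here $L^k$ is obtained from $L$ by replacing $\si_0$ by $\si_k$ and $pu_j^q$ by $|W_j^k|\sin(p\theta_j^k)/\sin\theta_j^k$, where the quotient is read as $p$ if $\theta^k_j=0$. The coefficients of $L^k$ converge to those of $L$, so $L^k\phi^i<0$ on $I_i$ for large $k$. Writing $I_i=[l,r]$ we find
\[
0=\sum_{j\in I_i}\phi^i_j(L^ky)_j=\sum_{j\in I_i}y_j(L^k\phi^i)_j-\phi^i_ly_{l-1}-\phi^i_ry_{r+1}.
\]
On the right hand side all $y_j$ with $l-1\le j\le r+1$ have negative coefficients, and at most one of these $y_j$ vanishes. So $y$ takes both signs on $[l-1,r+1]$. As this holds for both $I_1$ and $I_2$, a negative value of $\theta^k$ is followed by a positive one, which contradicts the monotonicity of $\theta^k$.
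\end{proof}

\subsection{Local structure}

Fix $v^0\in\calX_{\si_0}$, take $\delta$ from Lemma~\ref{Lem:Tail}, and choose $n$ such that $|W^0_j|<\delta$ for $|j|\ge n$. If $v^0$ is not real, we also require that $\theta^0_{-n}$ and $\theta^0_n$ have strictly opposite signs. For $(\zeta,\si)$ close to $(v^0_{-n},\si_0)$ we define a sequence $v(\zeta,\si)$ in three steps.
\begin{itemize}
\item We set $v_{-n}=\zeta$ and define $v_j$ for $j<-n$ by the mirror image of Lemma~\ref{Lem:Tail}.
\item For $-n<j\le n$ we compute $u_j$ recursively from \eqref{E} and choose the logarithm $v_j$ close to $v_j^0$.
\item For $j>n$ we define $v_j$ by Lemma~\ref{Lem:Tail}, starting from $v_n$.
\end{itemize}
Then $v(v^0_{-n},\si_0)=v^0$, and $u(\zeta,\si)$ is holomorphic with values in $\ell^2$. Equation \eqref{E} holds at all sites except possibly $n$, where the residual is the holomorphic function
\[
D(\zeta,\si)=(\si-W_n)u_n-u_{n+1}-u_{n-1}.
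\]
If $v^0$ is real, then $v$ and $D$ are real for real arguments.

\begin{lemma}\label{Lem:Chart}
For real $\si$, and on a sufficiently small neighborhood of $(v^0_{-n},\si_0)$, the following assertions hold.
\begin{enumerate}
\item If $\si_k\to\si_0$ and $v^k\in\calX_{\si_k}$ converges to $v^0$, then $v^k=v(v^k_{-n},\si_k)$ and $D(v^k_{-n},\si_k)=0$ for large $k$.
\item If $D(\zeta,\si)=0$, then $v(\zeta,\si)\in\calX_\si$.
\item If $v(\zeta,\si)$ is a real wave, then it is nondegenerate if and only if $\partial_\zeta D(\zeta,\si)\ne0$.
\item $D(\cdot,\si_0)$ does not vanish identically.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For large $k$ we have $|W_j^k|<\delta$ for all $|j|\ge n$, so the second part of Lemma~\ref{Lem:Tail} applies to both tails.

2. If $v^0$ is twisted, the strict inequalities for $\theta$ persist on the finite set $[-n,n]$. The third part of Lemma~\ref{Lem:Tail} gives $q\theta_j\in(0,\pi)$ for $j\le-n$ and $q\theta_j\in(-\pi,0)$ for $j\ge n$. Hence $v(\zeta,\si)$ is twisted by Lemma~\ref{Lem:Flux}. The conjugate case is analogous.

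Now let $v^0$ be real with maximum point $j_0$, and note that $|j_0|<n$ by \eqref{Sup}. For real $\zeta$, the real wave $v(\zeta,\si)$ is unimodal because its tails are monotone and the strict concavity of $v^0$ persists on $[-n,n]$.

It remains to consider a sequence of zeros $(\zeta_k,\si_k)\to(v^0_{-n},\si_0)$ with $\Im\zeta_k\neq0$, and by conjugation we can assume $\Im\zeta_k>0$. For every holomorphic function $F$ that is real for real arguments we have
\[
\Im F(\zeta_k,\si_k)/\Im\zeta_k\to\partial_\zeta F(v^0_{-n},\si_0).
\]
Applying this to $D$ and to $v_j$ we obtain $\partial_\zeta D(v^0_{-n},\si_0)=0$ and $\theta^k_j/\Im\zeta_k\to\phi_j/u^0_j$, where $\phi=\partial_\zeta u(v^0_{-n},\si_0)$. Thus $\phi\in\ker L$ and $\phi_{-n}>0$. By Lemma~\ref{Lem:Real}, $\phi$ is positive for $j<j_0$ and negative for $j>j_0$. For large $k$, the phase $\theta^k$ is small and has these signs on $[-n,n]$, and by Lemma~\ref{Lem:Tail} it has them on all of $\Z$. Lemma~\ref{Lem:Flux} now shows that $v(\zeta_k,\si_k)$ is twisted.

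3. The sequence $\phi=\partial_\zeta u\in\ell^2$ is nontrivial, and $L\phi$ equals $\partial_\zeta D$ at the site $n$ and vanishes elsewhere. So $\partial_\zeta D=0$ implies degeneracy. Conversely, a nontrivial $\chi\in\ker L$ satisfies $\chi_n\,\partial_\zeta D=0$, and $\chi_n\ne0$ by Lemma~\ref{Lem:Real}.

4. Suppose the contrary. Then the set of non-isolated points of $\calX_{\si_0}$ is nonempty. It is also closed and shift invariant, so by Lemma~\ref{Lem:Compact} the norm $\|u\|^2$ attains a maximum on it. Apply the above construction to a maximizer. By the first assertion and the identity theorem, $D(\cdot,\si_0)$ vanishes identically, so all nearby $v(\zeta,\si_0)$ are non-isolated points of $\calX_{\si_0}$. However, $\|u(\zeta,\si_0)\|^2$ is the sum of $|e^\zeta|^2$ and a subharmonic function, and therefore has no local maximum.
\end{proof}

\subsection{The anti-continuum limit and the proof of Theorem~\ref{Thm:Class}}

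We call $\si>2$ \emph{regular} if $\calX_\si$ consists precisely of the shifts of two real nondegenerate waves, one even about $0$ and one even about $\frac12$.

\begin{lemma}\label{Lem:AC}
All sufficiently large $\si$ are regular. For these $\si$, the on-site wave has Morse index one, and the inter-site wave has one even and one odd negative eigenfunction and Morse index two.
\end{lemma}

\begin{proof}
All terms $o(\cdot)$ refer to $\si\to\infty$ and are uniform with respect to $j$ and $v\in\calX_\si$. From \eqref{E} and \eqref{Sup} we get $|W_j/\si|^{1/q}\,|1-W_j/\si|=o(1)$. At each site we therefore have either $W_j=o(\si)$ or $W_j=\si(1+o(1))$, and in the latter case we call the site \emph{excited}. Let $j_-$ and $j_+$ now be the first and the last excited site. Lemma~\ref{Lem:Lin} and \eqref{E} give $\si R_j=1+o(1)$ for $j\ge j_+$, and hence $\sum_{j>j_+}|W_j|=o(\si)$. The same holds in the left tail.

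Suppose that $v$ is twisted and set $\Theta=\sup_j|\theta_j|>0$. At an excited site, $q\theta_j$ is the principal argument of $W_j$ and $|u_{j\pm1}/u_j|\le1+o(1)$, so
\[
(1+o(1))\,\si q|\theta_j|=|\Im W_j|=|\Im(R_j+1/R_{j-1})|\le3\Theta .
\]
Thus $\theta_{j_\pm}=o(\Theta)$. For $j\ge j_+$, the differences $d_j=\theta_j-\theta_{j+1}$ are the principal arguments of $1/R_j$ and satisfy
\[
(1+o(1))\,\si d_j=\Im(1/R_j)=-\Im W_{j+1}-\Im R_{j+1}\le q\Theta|W_{j+1}|+d_{j+1}.
\]
Summation gives $\sum_{j\ge j_+}d_j=o(\Theta)$, and the left tail is analogous. Since $\theta$ is monotone, we arrive at the contradiction $\Theta=o(\Theta)$.

Hence $v$ is real and unimodal, and its excited sites form an interval. If $j_+\ge j_-+2$, then \eqref{E} gives $W_{j_\pm}=\si-1+o(1)$ and $W_{j_-+1}=\si-2+o(1)$, which violates unimodality. After a shift, the set $I$ of excited sites is therefore $\{0\}$ or $\{0,1\}$.

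In both cases a wave exists. Indeed, the implicit function theorem in $\ell^2$ provides a solution to $\si^{-1}(x_{j+1}+x_{j-1})=x_j-|x_j|^qx_j$ close to the indicator of $I$, and $u=\si^{1/q}x$ is positive and unimodal by Lemma~\ref{Lem:Lin}.

The difference $x$ of two waves with the same $I$ solves $x_{j+1}+x_{j-1}=a_jx_j$, where $a_j/\si=-q+o(1)$ on $I$ and $a_j/\si=1+o(1)$ elsewhere. Evaluating this at a maximum point of $|x|$ shows $x=0$. The wave is thus unique and inherits the reflection symmetry of $I$. Finally, $L/\si$ differs by $o(1)$ in norm from the diagonal operator with entries $-q$ on $I$ and $1$ elsewhere, and this yields the claims on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Class}]
We show that the set of regular frequencies is open and closed in $(2,\infty)$.

Let $\si_0$ be regular. For each of the two waves, $D(\cdot,\si_0)$ has a simple real zero, which continues to an analytic branch of simple zeros that are real for real $\si$. This gives two branches of real, unimodal, and nondegenerate waves. They keep their symmetry, because the reflected waves converge to the same limit as $\si\to\si_0$ and hence lie on the same branch. By Lemma~\ref{Lem:Compact} and the first part of Lemma~\ref{Lem:Chart}, for $\si$ close to $\si_0$ every element of $\calX_\si$ is a shift of one of these waves. Such $\si$ are therefore regular.

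Now let $\si_k\to\si_0>2$ with regular $\si_k$, and let $v^0\in\calX_{\si_0}$. By Lemma~\ref{Lem:Chart}, $v^0_{-n}$ is a zero of $D(\cdot,\si_0)$ of finite order $\mu\ge1$. By Hurwitz's theorem, $D(\cdot,\si_k)$ has $\mu$ zeros, counted with multiplicity, that converge to $v^0_{-n}$. Each of them gives an element of $\calX_{\si_k}$, that is, a real, even, and nondegenerate wave. The zeros are thus simple, and we obtain $\mu$ distinct waves converging to $v^0$.

The centers of these waves lie in $\frac12\Z$ and are bounded. So $v^0$ is real and even, and since a nontrivial $\ell^2$ sequence has at most one center, all $\mu$ waves have the same center as $v^0$ for large $k$. But $\calX_{\si_k}$ contains only one wave with a given center. We conclude that $\mu=1$, so $v^0$ is nondegenerate, and that $v^0$ is uniquely determined by its center. Lemma~\ref{Lem:Compact} ensures that both an on-site and an inter-site wave exist at $\si_0$. Hence $\si_0$ is regular.

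In view of Lemma~\ref{Lem:AC}, all $\si>2$ are regular. Analyticity has been shown above, and log-concavity and decay follow from Lemmas~\ref{Lem:Real} and \ref{Lem:Lin}. Along each branch, $L$ is invertible and depends continuously on $\si$. The numbers of even and of odd negative eigenfunctions are therefore those given by Lemma~\ref{Lem:AC}.
\end{proof}

\section{Ground states and stability}\label{sec:Stab}

\subsection{General power nonlinearities}

\begin{proof}[Proof of Theorem~\ref{Thm:Stab}, parts 1 and 2]
If $A$ is a ground state, then so is $u=|A|$. It solves \eqref{SW} with a Lagrange multiplier $\si$ and is thus positive, and $\calP(A)=\calP(u)$ forces $A$ to have constant phase. The second order condition gives $L\ge0$ on $u^\perp$, so the Morse index is at most one. By Lemma~\ref{Lem:Real} and Theorem~\ref{Thm:Class}, $u$ is a shift of $\uon_\si$.

If $M(\varrho)>2\varrho$, a ground state exists and belongs, after a shift and a phase rotation, to the on-site cone. If $M(\varrho)=2\varrho$, plateau profiles in this cone form a maximizing sequence. In both cases \eqref{OP} and \eqref{OPC} have the same value, and the claim on their maximizers follows.

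We next prove stability. Let $u=\uon_\si$ be a ground state with power $\varrho$, and set $\calO=\{e^{\iu\varphi}u\}$. The frequency of a ground state $B$ is given by the continuous functional
\[
\si(B)=\|B\|^{-2}\Big(2\Re\sum_jB_j\overline{B_{j+1}}+\sum_j|B_j|^{q+2}\Big).
\]
The function $N(\si)=\calN(\uon_\si)$ is analytic and, by \eqref{Sup}, not constant, so its level sets are discrete. Consequently, some neighborhood of $\calO$ contains no ground state with power $\varrho$ apart from those in $\calO$.

Suppose that $u$ is unstable. By the conservation laws, for each sufficiently small $\eps>0$ there is a sequence $A^k$ with
\[
\|A^k-u\|=\operatorname{dist}(A^k,\calO)=\eps,\qquad\calN(A^k)\to\varrho,\qquad\calP(A^k)\to M(\varrho).
\]
Along a subsequence we have $A^k\rightharpoonup B$ with $\|B-u\|\le\eps$ and $\|A^k-B\|^2\to\mu=\varrho-\|B\|^2\le\eps^2$. The Brezis--Lieb lemma \cite{BL83} gives $\calP(A^k)=\calP(B)+\calP(A^k-B)+o(1)$, and hence
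\[
M(\varrho)\le\calP(B)+(2+\eps^q)\mu .
\]
On the other hand, $s\mapsto\calP(\sqrt sB)$ is convex and has the derivative $\si(B)\|B\|^2$ at $s=1$. Evaluating it at $s=\varrho/\|B\|^2$ we find $M(\varrho)\ge\calP(B)+\si(B)\mu$. For small $\eps$ we have $\si(B)>2+\eps^q$, so $\mu=0$. Then $B$ is a ground state with power $\varrho$ at distance $\eps$ from $\calO$, which is impossible.

Finally, let $u=\uin_\si$. Inserting $A=e^{\iu\si t}(u+x+\iu y)$ into \eqref{DNLS} and linearizing gives $\dot x=L_0y$ and $\dot y=-Lx$, where $L_0=L+qu^q$. Since $L_0u=0$ and $u>0$, zero is the lowest eigenvalue of $L_0$ and is simple. So $L_0$ is positive definite on the space of sequences that are odd about $\frac12$, whereas $L$ has a negative direction in this space. The operator $L_0^{1/2}LL_0^{1/2}$ is a compact perturbation of $L_0^2$ and thus has an odd eigenvector $w$ with eigenvalue $-\lambda^2$, where $\lambda>0$. The pair $x=L_0^{1/2}w$, $y=-\lambda^{-1}Lx$ is an eigenvector of the linearization with eigenvalue $\lambda$.
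\end{proof}

\subsection{The cubic equation}

From now on let $q=2$ and $u=\uon_\si$. Then $R_{-1}=1/R_0$, and Lemma~\ref{Lem:Real} gives $0<R_{j+1}<R_j<1$ for $j\ge0$. We set
\[
b_j=u_ju_{j+1},\qquad c_j=1-b_j,\qquad s_j=\frac1{R_j}-R_j,\qquad\eps_j=\si-R_j-\frac1{R_j},\qquad r_j=R_jR_{j+1}=\frac{b_{j+1}}{b_j},
\]
and note that $r_{-1}=1$ and $r_j\searrow e^{-2h}$. When $j$ is fixed we omit it and write $X=R_{j+1}$ and $Y=1/R_{j-1}$. Since $W_{j+1}=bR$ and $W_j=b/R$, equation \eqref{E} at the sites $j+1$ and $j$ gives
\begin{equation}\label{XY}
X=cR+\eps,\qquad Y=c/R+\eps,\qquad Y-X=cs,\qquad XY=\frac{r_j}{r_{j-1}}=c^2+c\si\eps+b\eps^2 .
\end{equation}

\begin{lemma}\label{Lem:Profile}
For all $j\ge0$ we have $0<b<1$ as well as
\begin{equation}\label{Prof}
0<\eps\,(X+1/R)\le b,\qquad 1-b\le XY\le1-b+\tfrac12b^2 .
\end{equation}
Moreover, $b_j<\frac12$ for $j\ge1$, and $\sum_{j\ge2}b_j\le e^{-2h}$.
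\end{lemma}

\begin{proof}
The inequalities $Y\ge R>X$ and \eqref{XY} imply $c>0$. We have $b_j\eps_j=\si u_ju_{j+1}-u_j^2-u_{j+1}^2$ and $b_{k-1}+b_k=W_k(\si-W_k)$, so \eqref{E} yields
\[
b_{k-1}\eps_{k-1}-b_k\eps_k=W_k(b_{k-1}-b_k)=\frac{b_{k-1}^2-b_k^2}{\si-W_k}.
\]
Summing over $k>j$ and using $0<W_k\le W_{j+1}$ we obtain $b/\si\le\eps\le b/(\si-W_{j+1})$. Because of $\si-W_{j+1}=X+1/R$, this proves the first part of \eqref{Prof} and shows $\eps X\le b/2$. It also gives $b\le\si\eps\le b+bR\eps$. Inserting this into \eqref{XY} we find $c\le XY\le c+b\eps X$, and hence the second part of \eqref{Prof}.

Since $1-b+\frac12b^2\le1/(1+b)$, we have $r_{j-1}\ge(1+b_j)r_j=r_j+b_{j+1}$. In particular, $b_1\le1-r_0$ and $b_1+b_2\le1-r_1$. Together with $b_1=b_0r_0<r_0$, the first of these estimates gives $b_j\le b_1<\frac12$ for $j\geq1$. The second one gives
\[
\Sigma:=\sum_{j\ge2}b_j\le\frac{b_2}{1-r_1}\le\frac{b_2}{b_1+b_2}=\frac{r_1}{1+r_1}.
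\]
Finally, $r_j/r_{j-1}\ge1-b_j$ implies $e^{-2h}\ge r_1(1-\Sigma)\ge r_1/(1+r_1)\ge\Sigma$.
\end{proof}

The derivative of the wave with respect to $\si$ is governed by the operator
\[
(\calM z)_j=\big(R_j^2+R_j^{-2}-2b_j\big)z_j-\frac{R_{j+1}}{R_j}z_{j+1}-\frac{R_j}{R_{j-1}}z_{j-1},\qquad j\ge0,
\]
which we apply to sequences with $z_{-1}=-z_0$. It admits an explicit positive supersolution.

\begin{lemma}\label{Lem:Super}
Let $z_j=s_j(1+b_j)$ and $V_j=(\calM z)_j/z_j$. Then $V_j>0$ for all $j\ge0$, and
\[
s_0^2/V_0\le\tfrac43,\qquad s_j^2/V_j\le1+b_jc_j^3\quad\text{for }j\ge1.
\]
\end{lemma}

\begin{proof}
We use \eqref{XY}, $R^2+R^{-2}=s^2+2$, $b_{j+1}=bRX$, and $b_{j-1}=bY/R$ to compute
\begin{align*}
\calM s&=(s^2+2c)s-\frac{1-X^2}{R}-R(Y^2-1)=s\,\big(s^2-b^2+\eps^2\big),\\
\calM(bs)&=b\big[(s^2+2c)s+(Y-X)-(Y^3-X^3)\big]=bs\,\big[s^2(1-c^3)+3c(1-XY)\big].
\end{align*}
Therefore
\begin{equation}\label{V}
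(1+b)V=s^2(1+b-bc^3)+\Gamma,\qquad\Gamma=3bc(1-XY)-b^2+\eps^2 .
\end{equation}
For $j\ge1$, Lemma~\ref{Lem:Profile} gives $\Gamma\ge b^2\big(3c(1-\frac b2)-1\big)\ge0$. The claim follows in this case since $1+b-bc^3\ge1$.

Now let $j=0$ and put $x=R^2\in(0,1)$. We have $Y=R$, so \eqref{XY} gives
\[
s^2=\frac{(1-x)^2}{x},\qquad\eps=\frac{x-c}{R},\qquad XY=XR=x-c(1-x),\qquad\eps^2-b^2=\frac{(1-x)(c^2-x)}{x}.
\]
Inserting these formulas into \eqref{V} we obtain
\[
\frac{x(1+b)}{1-x}\Big(V-\frac34s^2\Big)=(1-x)\Big(\frac{2-c}4+c^2-bc^3\Big)-x(1-c^2)(1-3c).
\]
The right hand side is nonnegative for $c\ge\frac13$. For $c<\frac13$ it suffices to show
\begin{equation}\label{Quad}
(1-x)(2-c)-4x(1-3c)\ge0 .
\end{equation}
The first estimate in \eqref{Prof} reads $(x-c)\big(b+(1+c)x\big)\le bx$, that is, $(1+c)x(x-c)\le c(1-c)$. This forces $x\le c+\frac3{10}$. Otherwise we would get $130c^2-61c+9<0$, although this polynomial has negative discriminant. The left hand side of \eqref{Quad} decreases in $x$ and is therefore at least $\frac1{10}(130c^2-31c+2)$. This is positive, again because the discriminant is negative.
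\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Stab}, part 3]
Primes denote derivatives with respect to $\si$. Set $d_j=-R_j'/R_j$, so that $d_{-1}=-d_0$. By Lemma~\ref{Lem:Tail}, the sequences $R_j-e^{-h}$ and $d_j-h'$ are summable over $j\geq0$, where $h'=1/(2\sinh h)$. Differentiating \eqref{E} and $W_{j+1}=R_j^2W_j$ gives
\[
W_j'=1+R_jd_j-\frac{d_{j-1}}{R_{j-1}},\qquad\frac{W'_{j+1}}{R_j}-R_jW_j'=-2b_jd_j .
\]
Eliminating $W'$ we find $\calM d=s$. Summing the first identity over $|j|\le n$ and letting $n\to\infty$ we get
\begin{equation}\label{Nprime}
N'=1+2e^{-h}h'+2\sum_{j\ge0}(1-s_jd_j)=\coth h+2\sum_{j\ge0}(1-s_jd_j).
\end{equation}

With $z$ and $V$ as in Lemma~\ref{Lem:Super}, put $\xi_j=d_j/z_j$ and $k_j=z_jz_{j+1}R_{j+1}/R_j$. Then $\xi_{-1}=\xi_0$, and $\calM d=s$ implies
\[
\sum_{j=0}^n\big(s_jd_j-V_jd_j^2\big)=\sum_{j=0}^{n-1}k_j(\xi_j-\xi_{j+1})^2+k_n\xi_n(\xi_n-\xi_{n+1}).
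\]
The last term tends to zero because $k_n$ and $\xi_n$ converge. Moreover, $2sd-Vd^2\le s^2/V$ gives
\[
1-s_jd_j\ge1-s_j^2/V_j+\big(s_jd_j-V_jd_j^2\big).
\]
We now combine \eqref{Nprime} with Lemmas~\ref{Lem:Profile} and \ref{Lem:Super}. Using $b(1-b)^3\le\frac{27}{256}$ and $\coth h\ge1+2e^{-2h}$ we arrive at
\[
N'\ge\coth h-2\Big(\frac13+\frac{27}{256}+e^{-2h}\Big)\ge\frac13-\frac{27}{128}>\frac19 .
\]
So $N$ is injective. By \cite{Wei99} a ground state exists for each $\varrho>0$, and by part 1 it equals, up to symmetries, some $\uon_\si$ with $N(\si)=\varrho$. Hence $N$ is onto $(0,\infty)$, the ground state is unique, and every $\uon_\si$ is a ground state and therefore orbitally stable.
\end{proof}

\section{A counterexample for general potentials}\label{sec:Example}

We conclude by showing that the conjecture from \cite{Her11} does not extend to the full class of potentials considered there.

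\begin{proposition}\label{Prop:Example}
There is a smooth and strictly convex potential with $\Psi(0)=\Psi'(0)=0$ such that, for $\alpha=\varrho=1$, the value of \eqref{OP} is strictly larger than the value of \eqref{OPC} in both the on-site and the inter-site setting.
\end{proposition}

\begin{proof}
We first consider the convex function $\Psi_0(x)=\max\{0,\,100x-\frac12,\,101x-1\}$ with the corresponding functional $\calP_0$. For normalized profiles supported on $\{0,1\}$ we have
\[
\calP_0(u)\ge100-\tfrac32+u_0^2+2u_0u_1 .
\]
The maximum of the quadratic form is $\frac12(1+\sqrt5)$, so the supremum of $\calP_0$ exceeds $100.11$.

Now let $u\in\calC$ with $\calN(u)=1$. Denote by $n$ the number of sites with $u_j^2\ge\frac1{200}$, by $\tilde u$ the restriction of $u$ to these sites, and set $s=\|u-\tilde u\|$. Since $2\sum u_ju_{j+1}\le2\sum\tilde u_j\tilde u_{j+1}+4s$, we get
\[
\calP_0(u)\le100+4s-100s^2+Q\le100.04+Q,\qquad Q=2\sum_j\tilde u_j\tilde u_{j+1}+\sum_j\big(u_j^2-\tfrac12\big)_+-\frac n2 .
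\]
We claim that $Q\le0$, which is trivial for $n=0$. If $n\ge1$ and $u_j^2\le\frac12$ for all $j$, then $Q\le2\cos\frac\pi{n+1}-\frac n2\le0$. Otherwise the profile is on-site, only $u_0^2$ exceeds $\frac12$, and $n$ is odd. The quantity $2\sum\tilde u_j\tilde u_{j+1}+u_0^2$ is then at most $1$ for $n=1$, at most $2$ for $n=3$, and at most $3$ for $n\ge5$. In each case $Q\le0$.

Since $\Psi_0$ vanishes near $0$, mollifying it and adding a small multiple of $x^2$ produces a smooth and strictly convex $\Psi$ with $\Psi(0)=\Psi'(0)=0$ and $|\Psi(x)-\Psi_0(x)|\le x/100$ on $[0,1]$. For this potential, the value of \eqref{OP} exceeds $100.10$, whereas the value of \eqref{OPC} is at most $100.05$.
\end{proof}

\end{document}
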